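\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[On hypersurfaces with $n+4$ general multiple points]{On hypersurfaces with $n+4$ general multiple points in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $s=n+4$. We prove that a hypersurface of degree $d$ with
multiplicity at least $d-1$ at $s$ general points of $\PP^n$ exists
if and only if $2d\leq s-\sqrt s$. Equivalently, we determine, for
every $n$, the top degree of the quotient of a polynomial ring in
$n+1$ variables by the squares of $n+4$ general linear forms. For
higher powers, and for the Waldschmidt constant of $n+4$ very general
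points, we find the second term of the asymptotic expansion up to a
factor of two. The bound behind these results holds for any larger
number of points, and it also applies to ideals of general forms.
\end{abstract}

\maketitle

\section{Introduction}

Any $n+3$ general points of $\PP^n$ lie on a rational normal curve,
and the secant varieties of this curve account for the following
known fact.

\begin{thm}[see \cite{DI,SX}]\label{KNOWN}
There is a hypersurface of degree $d$ with multiplicity at least
$d-1$ at $n+3$ general points of $\PP^n$ if and only if $2d\leq n+2$.
\end{thm}

Much more is known about $n+3$ points. Castravet and Tevelev
\cite{CT} found generators for the Cox ring of the blow-up. The
dimensions of the linear systems were computed by Sturmfels and Xu
\cite{SX}, who proved a conjecture of D'Cruz and Iarrobino \cite{DI};
see also \cite{BDP,LPS}. For the Waldschmidt constant see
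\cite{DHST,NT}.

With one more point the curve is no longer available, and for
$n\geq 5$ the Cox ring is not finitely generated \cite{Mukai}. Here
even the analogue of Theorem \ref{KNOWN} has been missing. We are
concerned with the question
\begin{quote}{\it
given $s=n+4$ general points of $\PP^n$ and an integer $e\geq 1$,
what is the largest $d$ for which some hypersurface of degree $d$ has
multiplicity at least $d-e$ at all of them?}
\end{quote}

By a theorem of Emsalem and Iarrobino \cite{EI}, this number is the
degree of the Hilbert series of
\[\CC[X_0,\ldots,X_n]/(L_1^{e+1},\ldots,L_s^{e+1}),\]
where the $L_i$ are general linear forms. For $s=n+3$ the degree is
known, see \cite{NT,BL1}. The closest earlier work for $s\geq n+4$ is
that of Boij and Lundqvist \cite{BL2}. They deduce bounds on the
degree from the Hilbert series for $s=n+3$, they show that the
Fr\"oberg--Iarrobino conjecture \cite{Ia} fails for all large $n$,
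and they determine the degree for $s=n+4$ for some values of $n$.

We answer the question for $e=1$ in every dimension: by Theorem
\ref{MAIN} the largest degree is
\[\left\lfloor\frac{s-\sqrt s}{2}\right\rfloor .\]
For $e\geq 2$ we do not obtain the exact value. Theorem \ref{POWERS}
shows that it is $e(s-\gamma\sqrt s)/2$, where
$\frac12-o(1)\leq\gamma\leq 1+o(1)$ as $n\to\infty$, uniformly in
$e$.

The answer is not the one suggested by counting conditions.
Fr\"oberg's series \cite{Fr} for $s$ quadrics in $s-3$ variables is
$(1+t)^s(1-t)^3$, truncated at its first non-positive coefficient.
Setting $y=s+3-2d$, the coefficient of $t^d$ in this product is
\begin{equation}\label{EXPECTED}
\binom{s+3}{d}\frac{y\,(y^2-3s-7)}{(s+3)(s+2)(s+1)} .
\end{equation}
So one would expect a hypersurface exactly when
$2d<s+3-\sqrt{3s+7}$. The case $s=n+4$ is among the possible
exceptions set aside in the Fr\"oberg--Iarrobino conjecture, see
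\cite[Conjecture 2.3]{FLOS}. Our result shows that the discrepancy in
the degree is unbounded.

In Section \ref{SECdef} we translate the question into one about
polynomials invariant under a group of translations.

In Section \ref{SECexist} we construct the hypersurfaces as
determinants attached to the Gale transform of the points.

In Section \ref{SECnon} we prove a necessary condition for existence,
valid for any $s\geq n+4$ and any multiplicities. A degeneration
takes us to points on a rational normal curve of $\PP^{n+1}$. We then
project from these points one at a time, and apply B\'ezout's theorem
at each step.

In Section \ref{SECapp} we put the two together, and we draw
consequences for powers of linear forms, Waldschmidt constants and
ideals of general forms.

\section{Definitions}\label{SECdef}

The ground field is $\CC$. We write $t^+=\max\{t,0\}$. Throughout,
$n\geq 1$, $k\geq 3$ and
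\[s=n+1+k,\]
so that $n+4$ points correspond to $k=3$.

Let $d\geq 1$ and let $E=(e_1,\ldots,e_s)$ be a vector of
non-negative integers. We call the pair $(d,E)$ {\it effective} if,
for general points $P_1,\ldots,P_s\in\PP^n$, there is a non-zero form
of degree $d$ with multiplicity at least $d-e_i$ at $P_i$ for every
$i$. The {\it excess} of $(d,E)$ is the integer
\[\ell=e_1+\ldots+e_s-2d .\]

\begin{rem}\label{APOLARITY}
Let $L_i$ be a linear form whose coefficients are the coordinates of
$P_i$. By \cite{EI}, the space of forms of degree $d$ with
multiplicity at least $d-e_i$ at each $P_i$ is dual to the degree $d$
part of
\[\CC[X_0,\ldots,X_n]/(L_1^{e_1+1},\ldots,L_s^{e_s+1}).\]
\end{rem}

We use Nagata's description of these spaces, as in
\cite{Mukai,CT,SX}. Let $M$ be the space of forms of degree $d$ in
$x_1,\ldots,x_s$ having degree at most $e_i$ in $x_i$ for every $i$.
For a vector subspace $G\subset\CC^s$ set
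\[W(G)=\{F\in M : F(x+g)=F(x)\mbox{ for all }g\in G\}.\]

\begin{lem}\label{DICTIONARY}
The following are equivalent:
\par
{\rm i)} $(d,E)$ is effective;
\par
{\rm ii)} $W(G)\neq 0$ for all $G$ in a Zariski dense subset of the
Grassmannian of $k$-dimensional subspaces of $\CC^s$;
\par
{\rm iii)} $W(G)\neq 0$ for every subspace $G$ of dimension at most
$k$.
\end{lem}

\begin{proof}
Let $p_1,\ldots,p_s$ be non-zero vectors spanning $\CC^{n+1}$, and
let $G$ be the kernel of the map $x\mapsto\sum x_ip_i$. It has
dimension $k$. The formula $F(x)=f(\sum x_ip_i)$ identifies the forms
$f$ of degree $d$ on $\CC^{n+1}$ with the forms $F$ of degree $d$ on
$\CC^s$ which are invariant under translation by $G$. For $f\neq 0$,
the degree of $F$ in $x_i$ is $d$ minus the multiplicity of $f$ at
the point $[p_i]$. Thus $W(G)$ is the space of forms with the
required multiplicities. The map sending $(p_1,\ldots,p_s)$ to $G$ is
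dominant, so i) implies ii), and iii) implies i).

The pairs $(G,[F])$ with $F\in W(G)$ form a closed subset of the
product of the Grassmannian and $\PP(M)$. Hence $W(G)\neq 0$ is a
closed condition on $G$. Since $W(G)\subset W(G')$ whenever
$G'\subset G$, we see that ii) implies iii).
\end{proof}

\section{Methods for existence}\label{SECexist}

In this section $k=3$, so the Gale transform of the points lies in a
plane; see \cite{EP} for this transform. The determinants below are
plane analogues of those used in \cite{CT} for $n+3$ points, whose
Gale transform lies on a line.

\subsection{Monomials in two variables}
We need sets of monomials which grow little when multiplied by the
variables.

\begin{lem}\label{MONOMIALS}
Let $\ell\geq 2$ and $1\leq d\leq\binom{\ell}{2}$. There are sets
$\mathcal A$ and $\mathcal B$ of monomials in two variables $u,v$
such that
\[|\mathcal A|=d,\qquad |\mathcal B|=d+\ell,\qquad
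\mathcal A\cup u\mathcal A\cup v\mathcal A\subset\mathcal B .\]
\end{lem}

\begin{proof}
Write $d=\binom j2+r$ with $1\leq r\leq j$. Since
$\binom j2<\binom\ell2$, we have $j+1\leq\ell$. Let $\mathcal A$
consist of the $\binom j2$ monomials of degree at most $j-2$ and of
the monomials $u^{j-1-i}v^i$ with $0\leq i\leq r-1$. Every monomial
in $\mathcal A\cup u\mathcal A\cup v\mathcal A$ either has degree at
most $j-1$, or is $u^{j-i}v^i$ with $0\leq i\leq r$. So this set has
at most
\[\binom{j+1}{2}+r+1=d+j+1\leq d+\ell\]
elements, and we enlarge it to a set $\mathcal B$ of the required
size.
\end{proof}

\subsection{Determinants}
Evaluating these monomials at the points of the Gale transform gives
the equations we are after.

\begin{prop}\label{EXIST}
Let $s=n+4$ and $E=(1,\ldots,1)$. If $2d\leq s-\sqrt s$, then $(d,E)$
is effective.
\end{prop}

\begin{proof}
The excess $\ell=s-2d$ satisfies $\ell\geq\sqrt s$. Hence
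$\ell\geq2$ and $2d=s-\ell\leq\ell^2-\ell$. Take $\mathcal A$ and
$\mathcal B$ as in Lemma \ref{MONOMIALS}, and note that
$|\mathcal A|+|\mathcal B|=s$.

Let $G\subset\CC^s$ be a general subspace of dimension three.
Rescaling the variables $x_i$ preserves $M$, so we may assume that
$G$ is spanned by
\[(1,\ldots,1),\qquad (u_1,\ldots,u_s),\qquad (v_1,\ldots,v_s),\]
where the points $Q_i=(u_i,v_i)\in\CC^2$ are general. Let $F(x)$ be
the determinant of the $s\times s$ matrix whose $i$-th row is
\[\Big(\ \big(x_i\,a(Q_i)\big)_{a\in\mathcal A}\ ,\
\big(b(Q_i)\big)_{b\in\mathcal B}\ \Big).\]
Then $F$ is homogeneous of degree $d$, and it has degree at most one
in each $x_i$.

An element of $G$ has the form $(g(Q_1),\ldots,g(Q_s))$, where $g$ is
a linear combination of $1,u,v$. Translating $x$ by it adds to the
column of $a\in\mathcal A$ the column of values of $ga$. By the
choice of $\mathcal B$, this is a linear combination of the columns
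indexed by $\mathcal B$. Hence $F\in W(G)$.

Up to sign, the coefficient of $x_1\cdots x_d$ in $F$ is
\[\det\big(a(Q_i)\big)_{i\leq d,\ a\in\mathcal A}\cdot
\det\big(b(Q_i)\big)_{i>d,\ b\in\mathcal B}.\]
Both factors are non-zero, because distinct monomials are linearly
independent and the points $Q_i$ are general. So $F\neq 0$, and Lemma
\ref{DICTIONARY} applies.
\end{proof}

\begin{ex}
Take for $\mathcal A$ and $\mathcal B$ the monomials of degree at
most two and at most three. We get a sextic hypersurface in
$\PP^{12}$ with multiplicity at least five at sixteen general points.
The value of \eqref{EXPECTED} in this case is $-196$.
\end{ex}

\section{Methods for non-existence}\label{SECnon}

We return to an arbitrary $k\geq 3$. Fix distinct complex numbers
$u_1,\ldots,u_s$, and parametrize a rational normal curve of
$\PP^{n+1}$ by
\[c(z)=(1,z,\ldots,z^{n+1}).\]

\subsection{Degeneration argument}
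The vectors $c(u_i)$ satisfy $k-1$ independent linear relations. We
add one more vector to these relations, and let its coordinates tend
to zero at different speeds.

\begin{prop}\label{DEGENERATION}
If $(d,E)$ is effective, then there is a non-zero form $f$ of degree
$d$ on $\CC^{n+2}$ with the following properties. The form
$F(x)=f(\sum x_ic(u_i))$ belongs to $M$, and every monomial
$x_1^{\alpha_1}\cdots x_s^{\alpha_s}$ occurring in $F$ satisfies
\begin{equation}\label{BALLOT}
\alpha_i+\sum_{j\geq i}(e_j-2\alpha_j)\leq\ell
\qquad (i=1,\ldots,s).
\end{equation}
\end{prop}

\begin{proof}
Let $G_0$ be the kernel of the surjection $x\mapsto\sum x_ic(u_i)$.
It has dimension $s-n-2=k-1$. For $\varepsilon>0$ let
$g_\varepsilon=(\varepsilon,\varepsilon^2,\ldots,\varepsilon^s)$. By
Lemma \ref{DICTIONARY} there is a form
\[F_\varepsilon\in W(G_0+\CC g_\varepsilon)\]
of norm one, for a fixed norm on $M$. Along a suitable sequence
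$\varepsilon\to 0$ these forms converge to a non-zero $F\in W(G_0)$.
Being invariant under $G_0$, the form $F$ comes from a form $f$ on
$\CC^{n+2}$.

Fix $i$. For $H\in M$ consider the polynomial
\[\widetilde H(y)=y_1^{e_1}\cdots y_{i-1}^{e_{i-1}}\,
H(y_1^{-1},\ldots,y_{i-1}^{-1},y_i,\ldots,y_s).\]
The form $F_\varepsilon$ vanishes to order $d$ at the origin, and
hence, by invariance, at the point $\varepsilon^{-i}g_\varepsilon$.
Therefore $\widetilde F_\varepsilon$ vanishes to order $d$ at
\[(\varepsilon^{i-1},\ldots,\varepsilon,1,\varepsilon,\ldots,
\varepsilon^{s-i}).\]
In the limit, $\widetilde F$ vanishes to order at least $d$ at
$(0,\ldots,0,1,0,\ldots,0)$. Now set $y_i=1$. A monomial $x^\alpha$
of $F$ gives the monomial
\[\prod_{j<i}y_j^{e_j-\alpha_j}\prod_{j>i}y_j^{\alpha_j}.\]
No cancellation occurs, because $F$ is homogeneous and so $\alpha_i$
is determined by the other exponents. It follows that
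\[\sum_{j<i}(e_j-\alpha_j)+\sum_{j>i}\alpha_j\geq
d=\sum_{j=1}^s\alpha_j ,\]
that is, $\alpha_i\leq\sum_{j<i}(e_j-2\alpha_j)$. Since
$\ell=\sum_{j=1}^s(e_j-2\alpha_j)$, this is \eqref{BALLOT}.
\end{proof}

\subsection{B\'ezout argument}
Evaluating the polarization of a form at points of a rational normal
curve turns it into a symmetric polynomial. It is convenient to work
with the latter, as in the functional models of \cite{SF}.

Let $\Phi(z_1,\ldots,z_d)$ be a non-zero symmetric polynomial. We
write $z^{[a]}$ for the argument $z$ repeated $a$ times, and $w$ for
the list of the remaining variables. For $u\in\CC$ define
\begin{align*}
a(\Phi,u)&=\max\{a\leq d : \Phi(u^{[a]},w)\neq 0\mbox{ in }\CC[w]\},\\
N(\Phi)&=\max\{N\leq d : \Phi(z^{[N]},w)\neq 0\mbox{ in }\CC[z,w]\}.
\end{align*}
Clearly $0\leq a(\Phi,u)\leq N(\Phi)$ and $N(\Phi)\geq 1$. In terms
of the hypersurface, $d-a(\Phi,u)$ is the multiplicity at the point
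with parameter $u$, and $d-N(\Phi)$ is the multiplicity along the
curve.

\begin{rem}\label{TAYLOR}
Let $a=a(\Phi,u)$ and $a\leq b\leq d$. Expand $\Phi$ as a polynomial
in $y_1=z_1-u,\ldots,y_b=z_b-u$, with coefficients depending on the
other variables. Then every monomial which occurs involves at least
$b-a$ of the $y_j$. Indeed, $\Phi$ becomes zero whenever $a+1$ of
them are set equal to zero.
\end{rem}

The next two lemmas are versions of the multiplicity estimate and of
the restriction to an exceptional divisor used in \cite{CT}; see also
\cite{LPS}. We prove them in the form we need.

\begin{lem}\label{BEZOUT}
Let $\Phi$ be a non-zero symmetric polynomial in $d$ variables, of
degree at most $m$ in each, and let $N=N(\Phi)$. Then
\[\sum_{j=1}^s\big(N-a(\Phi,u_j)\big)+2(d-N)\leq mN .\]
\end{lem}

\begin{proof}
The polynomial $\Psi=\Phi(z^{[N]},w_1,\ldots,w_{d-N})$ is non-zero
and has degree at most $mN$ in $z$. By Remark \ref{TAYLOR} it is
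divisible by $(z-u_j)^{N-a(\Phi,u_j)}$ for every $j$.

Suppose that $N<d$. Then $\Phi$ vanishes on the diagonal
$z_1=\ldots=z_{N+1}$. So the sum of its first $N+1$ partial
derivatives vanishes there. By symmetry these derivatives agree on
the diagonal, and hence each of them vanishes on it. Thus $\Psi$ is
divisible by $(z-w_1)^2$, and by symmetry by $(z-w_i)^2$ for
$1\leq i\leq d-N$.

The factors we have found are pairwise coprime, and the inequality
follows by comparing degrees in $z$.
\end{proof}

\subsection{Projection argument}
Projecting a rational normal curve from one of its points gives a
rational normal curve in a smaller space. The hypersurface is
replaced by its tangent cone at the point. What matters for us is
that the tangent cone has a forced multiplicity in the tangent
direction of the curve.

\begin{lem}\label{PROJECTION}
Let $\Phi$, $m$ and $N$ be as in Lemma \ref{BEZOUT}. Let $u\in\CC$
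and assume that $a=a(\Phi,u)<d$. Then
\[\Phi(u^{[a]},w_1,\ldots,w_{d-a})=
\Phi'(w_1,\ldots,w_{d-a})\prod_{j=1}^{d-a}(w_j-u),\]
where $\Phi'$ is a non-zero symmetric polynomial of degree at most
$m-1$ in each variable. Moreover:
\par
{\rm i)} $N(\Phi')\leq N$;
\par
{\rm ii)} $a(\Phi',v)\leq a(\Phi,v)$ for every $v\neq u$;
\par
{\rm iii)} $a(\Phi',u)\leq N-a$.
\end{lem}

\begin{proof}
By the definition of $a$, the left hand side is non-zero and it
vanishes for $w_j=u$. This gives $\Phi'$. Suppose that $\Phi'$ stays
non-zero when $b$ of its arguments are set equal to a variable $z$,
or to a number $v\neq u$. Then the same is true of the left hand
side, and hence of $\Phi$. This proves i) and ii).

If $N=d$, then iii) is trivial, since $\Phi'$ has $d-a$ variables.
Let $N<d$, and expand $\Phi$ in $y_j=z_j-u$ for $1\leq j\leq N+1$. By
Remark \ref{TAYLOR} there are no terms of degree less than $N+1-a$ in
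the $y_j$, and the terms of degree $N+1-a$ are squarefree. By
symmetry the latter all have the same coefficient $C$, a polynomial
in $z_{N+2},\ldots,z_d$. Setting $y_1=\ldots=y_{N+1}$ makes $\Phi$
vanish, so $\binom{N+1}{a}C=0$. On the other hand, the coefficient of
$y_{a+1}\cdots y_{N+1}$ is
\[C=\Phi'(u^{[N+1-a]},z_{N+2},\ldots,z_d)\prod_{j=N+2}^d(z_j-u).\]
Hence $C=0$ gives iii).
\end{proof}

We can now prove the necessary condition.

\begin{thm}\label{NONEXIST}
Let $s=n+1+k$ with $k\geq 3$, and let $(d,E)$ be an effective pair of
excess $\ell$. Then $\ell>0$, and there are integers
$0\leq\alpha_j\leq e_j$ with $\alpha_1+\ldots+\alpha_s=d$ such that
\[\sum_{j=1}^s\binom{\alpha_j+1}{2}\leq
\sum_{\nu\geq 1}\big(\ell-(k-2)\nu\big)^+ .\]
\end{thm}

\begin{proof}
Take $f$ and $F$ as in Proposition \ref{DEGENERATION}. Let $\hat f$
be the symmetric multilinear form associated with $f$, and set
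\[\Phi_1(z_1,\ldots,z_d)=\hat f\big(c(z_1),\ldots,c(z_d)\big).\]
This is a non-zero symmetric polynomial of degree at most $n+1$ in
each variable. The coefficient of a monomial $x^\alpha$ of degree $d$
in $F$ is a positive multiple of
$\Phi_1(u_1^{[\alpha_1]},\ldots,u_s^{[\alpha_s]})$. Since $F$ has
degree at most $e_j$ in $x_j$, the derivative of $f$ of order $e_j+1$
in the direction $c(u_j)$ is zero. Thus $a(\Phi_1,u_j)\leq e_j$ for
every $j$.

We project from $u_1,u_2,\ldots$ in turn. Suppose that $\Phi_i$ has
been defined, as a non-zero symmetric polynomial in $d_i\geq 1$
variables of degree at most $n+2-i$ in each. Set
\[\alpha_i=a(\Phi_i,u_i),\qquad N_i=N(\Phi_i).\]
If $\alpha_i=d_i$ we stop. Otherwise we let $\Phi_{i+1}$ be the
polynomial in $d_{i+1}=d_i-\alpha_i$ variables given by Lemma
\ref{PROJECTION} with $u=u_i$. The degree bound drops by one at each
step, so we stop at some index $r\leq n+2<s$. Put $\alpha_j=0$ for
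$j>r$. Then
\[d_i=\sum_{j\geq i}\alpha_j,\qquad
N_1\geq\ldots\geq N_r\geq 1,\qquad \alpha_i\leq N_i .\]
The number $\Phi_r(u_r^{[\alpha_r]})$ is non-zero and the $u_j$ are
distinct. Going back through the projections, we find that
$\Phi_1(u_1^{[\alpha_1]},\ldots,u_r^{[\alpha_r]})\neq 0$. So the
monomial $x^\alpha$ occurs in $F$. In particular $\alpha_j\leq e_j$
for all $j$, and \eqref{BALLOT} holds.

Fix $i\leq r$. By parts ii) and iii) of Lemma \ref{PROJECTION},
\[a(\Phi_i,u_j)\leq N_j-\alpha_j\ \mbox{ for }j<i,\qquad
a(\Phi_i,u_j)\leq e_j\ \mbox{ for }j\geq i.\]
We also have $a(\Phi_i,u_j)\leq N_i$ for all $j$. Hence Lemma
\ref{BEZOUT}, applied to $\Phi_i$, gives
\[\sum_{j<i}(N_i-N_j+\alpha_j)^+ +\sum_{j=i}^s(N_i-e_j)+2(d_i-N_i)
\leq(n+2-i)N_i .\]
Since $(s-i+1)-2-(n+2-i)=k-2$, this reads
\[\sum_{j<i}(N_i-N_j+\alpha_j)^+ +(k-2)N_i\leq
\sum_{j\geq i}(e_j-2\alpha_j).\]
Adding $\alpha_i$ to both sides and using \eqref{BALLOT}, we obtain
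\begin{equation}\label{STAGE}
\sum_{j\leq i}(N_i-N_j+\alpha_j)^+\leq\ell-(k-2)N_i .
\end{equation}
In particular $\ell>0$.

Now let $1\leq\nu\leq N_1$, and let $i\leq r$ be the largest index
with $N_i\geq\nu$. Replacing $N_i$ by $\nu$ in \eqref{STAGE} does not
increase the left hand side and does not decrease the right hand
side. So
\[\sum_{j\leq r,\ N_j\geq\nu}(\nu-N_j+\alpha_j)^+\leq\ell-(k-2)\nu .\]
We sum these inequalities over $\nu$. As $\alpha_j\leq N_j$, the
total contribution of an index $j\leq r$ to the left hand side is
\[\sum_{\nu=1}^{N_j}(\nu-N_j+\alpha_j)^+=1+2+\ldots+\alpha_j=
\binom{\alpha_j+1}{2},\]
and the theorem follows.
\end{proof}

When all the multiplicities are equal, the condition takes a simple
form.

\begin{cor}\label{UNIFORM}
Let $s=n+1+k$ with $k\geq 3$, and let $E=(e,\ldots,e)$. If $(d,E)$ is
effective, then
\[d\leq\frac{es}{2+\sqrt{(k-2)/s}} .\]
If moreover $e=1$, then $s-2d\geq\sqrt{2(k-2)d}$.
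\end{cor}

\begin{proof}
Comparing with an integral, the right hand side in Theorem
\ref{NONEXIST} is at most $\ell^2/(2(k-2))$. By the Cauchy--Schwarz
inequality the left hand side is at least $d^2/(2s)$. Hence
$es-2d=\ell\geq d\sqrt{(k-2)/s}$. If $e=1$, each $\alpha_j$ is $0$ or
$1$, and the left hand side equals $d$.
\end{proof}

\section{Applications}\label{SECapp}

\subsection{Points of multiplicity $d-1$}
For $k=3$ and $e=1$ the results of the last two sections match.

\begin{thm}\label{MAIN}
Let $n,d\geq 1$ and $s=n+4$. There is a hypersurface of degree $d$
with multiplicity at least $d-1$ at $s$ general points of $\PP^n$ if
and only if
\[2d\leq s-\sqrt s .\]
Equivalently, for general linear forms $L_1,\ldots,L_s$, the Hilbert
series of
\[\CC[X_0,\ldots,X_n]/(L_1^2,\ldots,L_s^2)\]
has degree $\lfloor(s-\sqrt s)/2\rfloor$.
\end{thm}

\begin{proof}
The condition is sufficient by Proposition \ref{EXIST}. Conversely,
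apply Theorem \ref{NONEXIST} with $k=3$ and $E=(1,\ldots,1)$. The
excess $\ell=s-2d$ is positive, and
\[d=\sum_{j=1}^s\binom{\alpha_j+1}{2}\leq
\sum_{\nu\geq 1}(\ell-\nu)^+=\binom{\ell}{2}.\]
Thus $s=2d+\ell\leq\ell^2$, which is the required inequality. The
second statement follows from Remark \ref{APOLARITY}.
\end{proof}

\begin{rem}
The degree in Theorem \ref{MAIN} agrees with the one predicted by
\eqref{EXPECTED} for $s\leq 13$. It is larger for $s=14$: there is a
quintic in $\PP^{10}$ with multiplicity at least four at fourteen
general points. It is larger for every $s\geq 42$, because then
$\sqrt{3s+7}-\sqrt s>5$. The difference between the two degrees is
$\frac{\sqrt3-1}{2}\sqrt s+O(1)$.
\end{rem}

The theorem also settles the surjectivity half of the weak Lefschetz
problem for ideals generated by squares, when there are two more
generators than variables.

\begin{cor}
Let $s\geq 5$, and let $A$ be the quotient of a polynomial ring in
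$s-2$ variables by the squares of $s$ general linear forms. For a
general linear form $L$ and $d\geq 1$, the map
$\times L:A_{d-1}\rightarrow A_d$ is surjective if and only if
$2d>s-\sqrt s$.
\end{cor}

\begin{proof}
The algebra $A/LA$ is defined by the squares of $s$ general linear
forms in $s-3$ variables.
\end{proof}

\subsection{Higher powers}
For $e\geq 2$ our two bounds no longer coincide, but their second
terms have the same order.

\begin{thm}\label{POWERS}
Let $s=n+4$ and $e\geq 1$. Let $\delta$ be the degree of the Hilbert
series of $\CC[X_0,\ldots,X_n]/(L_1^{e+1},\ldots,L_s^{e+1})$, where
the $L_i$ are general linear forms. Then
\[e\left\lfloor\frac{s-\sqrt s}{2}\right\rfloor\leq\delta\leq
e\left(\frac s2-\frac{s}{4\sqrt s+2}\right).\]
\end{thm}

\begin{proof}
By Remark \ref{APOLARITY}, $\delta$ is the largest $d$ such that
$(d,(e,\ldots,e))$ is effective. The $e$-th power of a form given by
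Theorem \ref{MAIN} yields the lower bound. The upper bound is
Corollary \ref{UNIFORM} with $k=3$.
\end{proof}

We do not know the exact value of $\delta$ for $e\geq 2$ and
arbitrary $n$. Even for $e=1$, we decide when the linear system is
empty but we do not compute its dimension.

\subsection{Waldschmidt constants}
Fix $s$ very general points of $\PP^n$. Their Waldschmidt constant
$\widehat\alpha(n,s)$ is the infimum of the ratios $d/m$, taken over
the hypersurfaces of degree $d$ with multiplicity at least $m\geq 1$
at all the points. For $s=n+2$ and $s=n+3$ it equals
$1+2/n+O(n^{-3})$, see \cite{DHST,NT}. With one more point, a term of
order $n^{-3/2}$ appears.

\begin{cor}
For $s\geq n+4$ we have
\[\widehat\alpha(n,s)\geq\frac{s}{s-2-\sqrt{(s-n-3)/s}} .\]
Moreover, as $n\to\infty$,
\[1+\frac2n+\frac{1}{n^{3/2}}+O(n^{-2})\ \leq\
\widehat\alpha(n,n+4)\ \leq\
1+\frac2n+\frac{2}{n^{3/2}}+O(n^{-2}).\]
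\end{cor}

\begin{proof}
Suppose that a hypersurface of degree $d$ has multiplicity at least
$m$ at the points, and let $e=d-m$. The points are very general, so
$(d,(e,\ldots,e))$ is effective. Corollary \ref{UNIFORM} gives
\[1-\frac md=\frac ed\geq\frac{2+\sqrt{(s-n-3)/s}}{s},\]
which is the first claim. For $s=n+4$ this lower bound for
$\widehat\alpha$ is $1+2/s+s^{-3/2}+O(s^{-2})$.

For $s=n+4\geq 7$ take $d=\lfloor(s-\sqrt s)/2\rfloor$, which is at
least two. By Theorem \ref{MAIN},
\[\widehat\alpha(n,n+4)\leq\frac{d}{d-1}
=1+\frac2s+\frac{2}{s^{3/2}}+O(s^{-2}).\]
Replacing $s$ by $n$ in these expansions changes them by $O(n^{-2})$.
\end{proof}

\subsection{General forms}
For a fixed number $k\geq 3$ of quadrics in excess of the number of
variables, Fr\"oberg's conjecture \cite{Fr} predicts that the top
degree of the quotient falls short of $s/2$ by a quantity of order
$\sqrt s$; see \eqref{EXPECTED} for $k=3$ and \cite{BFS} in general.
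We obtain a saving of this order, with a smaller constant, without
assuming the conjecture.

\begin{cor}
Let $s=n+1+k$ with $k\geq 3$, and let $e\geq 1$. Let $\delta$ be the
degree of the Hilbert series of the quotient of $\CC[X_0,\ldots,X_n]$
by $s$ general forms of degree $e+1$. Then
\[\delta\leq\frac{es}{2+\sqrt{(k-2)/s}} .\]
For quadrics one has $s-2\delta\geq\sqrt{2(k-2)\delta}$. In
particular, if $n\to\infty$ and $k=o(n)$, then for quadrics
\[\delta\leq\frac s2-\Big(\frac12-o(1)\Big)\sqrt{(k-2)s}.\]
\end{cor}

\begin{proof}
Specialize the forms to powers of general linear forms. The Hilbert
function of the quotient can only increase, so the first two claims
follow from Remark \ref{APOLARITY} and Corollary \ref{UNIFORM}. For
the last one, let $\ell=s-2\delta$, so that
$\ell^2\geq(k-2)(s-\ell)$. Either $\ell\geq\sqrt{(k-2)s}$, or
$\ell=o(s)$ and then $\ell^2\geq(1-o(1))(k-2)s$.
\end{proof}

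\begin{thebibliography}{DHST14}

\bibitem[BFS04]{BFS}
M.~Bardet, J.-C. Faug\`ere, and B.~Salvy.
\newblock On the complexity of Gr\"obner basis computation of
semi-regular overdetermined algebraic equations.
\newblock In {\em Proceedings of the International Conference on
Polynomial System Solving}, Paris, 2004.

\bibitem[BL23]{BL1}
M.~Boij and S.~Lundqvist.
\newblock A classification of the weak Lefschetz property for almost
complete intersections generated by uniform powers of general linear
forms.
\newblock {\em Algebra Number Theory}, 17, 2023.

\bibitem[BL26]{BL2}
M.~Boij and S.~Lundqvist.
\newblock On the Hilbert series of ideals generated by powers of
general linear forms.
\newblock Preprint, arXiv:2608.22823, 2026.

\bibitem[BDP16]{BDP}
M.~C. Brambilla, O.~Dumitrescu, and E.~Postinghel.
\newblock On the effective cone of $\PP^n$ blown-up at $n+3$ points.
\newblock {\em Exp. Math.}, 25, 2016.

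\bibitem[CT06]{CT}
A.-M. Castravet and J.~Tevelev.
\newblock Hilbert's 14th problem and Cox rings.
\newblock {\em Compos. Math.}, 142, 2006.

\bibitem[DI00]{DI}
C.~D'Cruz and A.~Iarrobino.
\newblock High-order vanishing ideals at $n+3$ points of $\PP^n$.
\newblock {\em J. Pure Appl. Algebra}, 152, 2000.

\bibitem[DHST14]{DHST}
M.~Dumnicki, B.~Harbourne, T.~Szemberg, and H.~Tutaj-Gasi\'nska.
\newblock Linear subspaces, symbolic powers and Nagata type
conjectures.
\newblock {\em Adv. Math.}, 252, 2014.

\bibitem[EP00]{EP}
D.~Eisenbud and S.~Popescu.
\newblock The projective geometry of the Gale transform.
\newblock {\em J. Algebra}, 230, 2000.

\bibitem[EI95]{EI}
J.~Emsalem and A.~Iarrobino.
\newblock Inverse system of a symbolic power, I.
\newblock {\em J. Algebra}, 174, 1995.

\bibitem[Fr85]{Fr}
R.~Fr\"oberg.
\newblock An inequality for Hilbert series of graded algebras.
\newblock {\em Math. Scand.}, 56, 1985.

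\bibitem[FLOS18]{FLOS}
R.~Fr\"oberg, S.~Lundqvist, A.~Oneto, and B.~Shapiro.
\newblock Algebraic stories from one and from the other pockets.
\newblock {\em Arnold Math. J.}, 4, 2018; arXiv:1801.01692.

\bibitem[Ia97]{Ia}
A.~Iarrobino.
\newblock Inverse system of a symbolic power III: thin algebras and
fat points.
\newblock {\em Compositio Math.}, 108, 1997.

\bibitem[LPS23]{LPS}
A.~Laface, E.~Postinghel, and L.~J. Santana S\'anchez.
\newblock On linear systems with multiple points on a rational normal
curve.
\newblock {\em Linear Algebra Appl.}, 657, 2023.

\bibitem[Mu01]{Mukai}
S.~Mukai.
\newblock Counterexample to Hilbert's fourteenth problem for the
3-dimensional additive group.
\newblock RIMS preprint 1343, Kyoto, 2001.

\bibitem[NT19]{NT}
U.~Nagel and B.~Trok.
\newblock Interpolation and the weak Lefschetz property.
\newblock {\em Trans. Amer. Math. Soc.}, 372, 2019.

\bibitem[SF94]{SF}
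A.~V. Stoyanovsky and B.~L. Feigin.
\newblock Functional models for representations of current algebras
and semi-infinite Schubert cells.
\newblock {\em Funct. Anal. Appl.}, 28, 1994.

\bibitem[SX10]{SX}
B.~Sturmfels and Z.~Xu.
\newblock Sagbi bases of Cox--Nagata rings.
\newblock {\em J. Eur. Math. Soc.}, 12, 2010.

\end{thebibliography}

\end{document}
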